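# Realizing Π-algebras by splitting extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc, Johnson and Turner showed that the realization of a generalized Π-algebra, such as a diagram of ordinary Π-algebras, is governed by classes in André–Quillen cohomology. We give a short proof of their theorem, covering both existence and classification. The main tool is the Mayer–Vietoris sequence of a pullback. Applied to matching objects, it turns each step of the realization into the problem of splitting an extension of algebras.

## 1 Introduction

One way to build a space with prescribed homotopy groups is to resolve them by free objects, replace the free objects by wedges of spheres, and take the geometric realization. The difficulty is to make the simplicial identities hold strictly. Our aim is to measure this difficulty with as little machinery as possible.

### 1.1 The realization question

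Let $\mathcal C$ be a pointed simplicial model category, with a set $\mathcal A$ of models playing the role of the spheres. The groups $[A,R]$, for $A\in\mathcal A$, together with their primary operations, form the $\Pi_{\mathcal A}$-algebra $\pi R$ of an object $R$. Given an abstract $\Pi_{\mathcal A}$-algebra $\Lambda$, is there an $R$ with $\pi R\cong\Lambda$, and how many are there? When $\mathcal C$ is a category of diagrams of spaces, this is the realization question for diagrams of Π-algebras.

### 1.2 Earlier work

For spaces, the cohomological approach was begun by Dwyer, Kan and Stover [10, 11] and completed by Blanc, Dwyer and Goerss [6]; see also Baues [3]. Blanc, Johnson and Turner [7] extended it to any $E^2$-model category. Their argument uses the resolution model structure, the spiral exact sequence, and a comparison of Postnikov towers and Eilenberg–Mac Lane objects in two categories.

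Pstrągowski [14] simplified the theory by means of Postnikov invariants in $\infty$-categories of presheaves. His approach was generalized by Balderrama [1] and by Balderrama and Pstrągowski [2]. These papers, like [6], describe the whole moduli space of realizations, which we do not attempt.

The closest predecessor of our argument is Blanc [5], who realizes a fixed free resolution one dimension at a time. He works in model categories whose objects have an underlying group structure, and uses Moore cycles, Postnikov sections and a separately constructed fundamental group action. Explicit cocycles for the $k$-invariants of [7] are given in [8].

### 1.3 Notation and conventions

For a simplicial object $Y$, write $\operatorname{tr}_nY$ for its truncation, $L_nY$ for its latching object, and $m\colon Y_n\to M_nY$ for its matching map (see Hirschhorn [12, Chapter 15]). Let $M'_nY$ be the matching object for the horn which omits the $0$th face. Since $\partial\Delta[n+1]$ is the union of that horn and that face,

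$$M_{n+1}Y=M'_{n+1}Y\times_{M_nY}Y_n. \tag{1}$$

These objects depend only on $\operatorname{tr}_nY$. Extending an $n$-truncated object by one dimension amounts to factoring the canonical map $L_{n+1}Y\to M_{n+1}Y$. Taking $Y_k=M_kY$ for all $k>n$ gives the coskeleton $\operatorname{cosk}_nY$.

We call $Y$ *Reedy fibrant* if each $m$ is a fibration. The objects in (1) are then fibrant, and the maps $M_nY\to M'_nY$ are fibrations.

For a simplicial group $H$, put $N_nH=\ker(H_n\to M'_nH)$ and $Z_nH=\ker(H_n\to M_nH)$. We use the following classical facts, for $n\ge1$ (cf May [13, Section 17]).

- **(M1)** The map $H_n\to M'_nH$ is onto, and $H_n$ is generated by $N_nH$ and the degenerate elements.
- **(M2)** The group $\pi_nH=Z_nH/d_0N_{n+1}H$ is trivial if and only if $m\colon H_{n+1}\to M_{n+1}H$ is onto. The image of $H_1$ in $H_0\times H_0$ is $H_0\times_{\pi_0H}H_0$.

We shall prove the main theorem of [7], namely its Theorem 1.8, in which our $n$ appears as $n+1$.

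**1.4 Theorem** (Theorems 4.2 and 4.3). *Suppose that $s\mathcal C_{\mathcal A}$ is an $E^2$-model category, or more generally that hypotheses (F) and (R) of 2.2 hold. Then a $\Pi_{\mathcal A}$-algebra $\Lambda$ is realizable if and only if, for some sequence of choices, inductively defined classes*

$$\chi_n\in H^{n+2}(\Lambda;\Omega^n\Lambda)\qquad(n\ge1)$$

*all vanish. When $\chi_n=0$, the choices for the next step, up to equivalence, form a torsor under $H^{n+1}(\Lambda;\Omega^n\Lambda)$. Every realization arises, up to homotopy, from a sequence of such choices.*

### 1.5 The method

We take from [5] the plan of realizing a fixed resolution $G\to\Lambda$, but we work with whole matching objects rather than Moore cycles. Their homotopy algebras map onto $\Lambda$, so they already carry its action. If $X$ is a suitable realization of $\operatorname{tr}_nG$, the Mayer–Vietoris sequence of (1) gives an extension of algebras

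$$\Omega^n\Lambda\rightarrowtail\pi M_{n+1}X\twoheadrightarrow M_{n+1}G.$$

The ways to continue are the splittings which respect degeneracies, and the theorem follows by classifying them. The proof needs no resolution model structure, spiral sequence, Postnikov tower, Eilenberg–Mac Lane object or $\infty$-category.

Some ingredients have familiar counterparts. Lemma 3.2 is a form of Stover [16, Lemma 2.7]. The induction in Proposition 3.5 corresponds to the acyclic case of the calculation behind the spiral sequence [11]. For $n=1$, in the stable setting, compare Benson, Krause and Schwede [4].

### 1.6 Organization

Section 2 sets up the algebra, Section 3 constructs the extension, and Section 4 proves the theorem from (F) and (R). Section 5 checks these hypotheses for $E^2$-model categories. It also translates the result into the quasi-Postnikov towers of [7], showing that the obstruction classes are the same.

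## 2 $\Pi_{\mathcal A}$-algebras and their cohomology

**2.1 Definition.** The *models* form a set $\mathcal A$ of cofibrant homotopy cogroup objects of $\mathcal C$, closed under suspension. Their finite coproducts span a full subcategory $\Pi_{\mathcal A}\subseteq\operatorname{ho}\mathcal C$. A *$\Pi_{\mathcal A}$-algebra*, or simply an *algebra*, is a product-preserving functor $\Lambda\colon\Pi_{\mathcal A}^{\mathrm{op}}\to\mathrm{Set}_*$. We write $\pi R=[-,R]$ and $g_\#=\pi g$.

Algebras are $\mathcal A$-graded groups with further operations. Elements are always homogeneous, and limits and surjectivity are understood degreewise.

A simplicial algebra $H$ is a *resolution* of $\Lambda$ if it is equipped with an isomorphism $\pi_0H\cong\Lambda$ and has $\pi_kH=0$ for $k>0$. A *simplicial realization* of $\Lambda$ is a $Y\in s\mathcal C$ such that $\pi Y$ is a resolution of $\Lambda$. A map $g$ in $s\mathcal C$ is a *weak equivalence* if $g_\#$ is one.

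### 2.2 Hypotheses

Through Section 4 we assume only the following.

- **(F)** If $W$ is a coproduct of models, then $\pi W$ is the free algebra on the inclusions of the summands.
- **(R)** An algebra which has a simplicial realization is realizable.

**2.3 Example.** Let $\mathcal C$ consist of the $\mathbb D$-diagrams of pointed simplicial sets, with the projective model structure. Let $\mathcal A$ consist of the free diagrams on the spheres $S^k$, $k\geq1$. Algebras are then $\mathbb D$-diagrams of Π-algebras.

Hypothesis (F) holds because $\pi$ preserves filtered colimits. For (R), pass to base point components in a simplicial realization $Y$. The spectral sequence $\pi_s\pi_tY(d)\Rightarrow\pi_{s+t}|Y(d)|$ of Bousfield and Friedlander [9, Theorem B.5] then collapses for each $d\in\mathbb D$. Hence $Y_0\to|Y|$ induces $\Lambda\cong\pi|Y|$.

### 2.4 Modules and extensions

A *$\Lambda$-module* is an abelian group object $K\rtimes\Lambda\to\Lambda$ in algebras over $\Lambda$; we name it by its kernel $K$. Modules form an abelian category, with exactness detected on the underlying groups. They restrict along any map $T\to\Lambda$, by pullback.

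A *derivation* $D\colon T\to K$ is the first component of a map $T\to K\rtimes\Lambda$ over $\Lambda$. Derivations are added pointwise, and the zeros of a derivation form a subalgebra.

An *extension* of $B$ by a $B$-module $K$ is a surjection of algebras $E\to B$, with kernel identified with $K$, such that

$$K\rtimes E\to E,\qquad(k,e)\mapsto ke,$$

is a map of algebras. Then $(k,e)\mapsto(ke,e)$ is an isomorphism $K\rtimes E\cong E\times_BE$. So if $f\colon T\to E$ lifts a given map $T\to B$, every lift has the form

$$(D\cdot f)(x)=D(x)f(x)$$

for a unique derivation $D\colon T\to K$, and every derivation occurs. A section of $E\to B$ identifies $E$ with $K\rtimes B$.

### 2.5 Loops

If $U\in\Pi_{\mathcal A}$, then $U\wedge S^1_+\simeq\Sigma U\vee U$ also lies in $\Pi_{\mathcal A}$. The usual module $\Omega\Lambda$ (see [6, 8]) is defined by

$$(\Omega\Lambda\rtimes\Lambda)(U)=\Lambda(U\wedge S^1_+).$$

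Thus $\Omega\Lambda(U)=\Lambda(\Sigma U)$, and $\pi(Q^{S^1})=\Omega\pi Q\rtimes\pi Q$ for fibrant $Q$.

For a $\Lambda$-module $K$, the $\Lambda$-module $\Omega K$ is the cokernel of the map $\Omega\Lambda\to\Omega(K\rtimes\Lambda)$ induced by the zero section. Its underlying groups are the $K(\Sigma A)$, so the construction commutes with restriction. Iterating gives $\Omega^n\Lambda$.

### 2.6 Cohomology

Fix $\Lambda$ and a free resolution $G$ of it. By (F) we may write

$$G_n=L_nG\amalg\pi W_n,$$

with $W_n$ a coproduct of models. Let $C^n(K)$ be the group of derivations $G_n\to K$ which vanish on degenerate elements, with differential $\delta=\sum(-1)^id_i^*$. Its cohomology is the André–Quillen cohomology $H^*(\Lambda;K)$ (Quillen [15, II.5]).

All our computations with cochains rest on the following consequence of (M1):

$$\text{a cochain }D\in C^n(K)\text{ is determined by }D|_{N_nG},\quad\text{and}\quad\delta D=Dd_0\ \text{ on }N_{n+1}G. \tag{2}$$

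## 3 Matching objects

We begin with the Mayer–Vietoris sequence, keeping track of the module structure.

**3.1 Lemma.** *Let $U\to Q\leftarrow V$ be maps of fibrant objects, the second a fibration, and let $P$ be the pullback. Then $\pi P\to\pi U\times_{\pi Q}\pi V$ is an extension by*

$$K=\operatorname{coker}(\Omega\pi U\oplus\Omega\pi V\to\Omega\pi Q),$$

*naturally in the diagram. In particular, it is an isomorphism if $\pi V\to\pi Q$ is onto.*

*Proof.* The map from $P$ to the homotopy pullback $P'=U\times_QQ^{\Delta[1]}\times_QV$ is a weak equivalence. The fibration $P'\to U\times V$ has fiber $\Omega Q$, and yields an exact sequence

$$\Omega\pi U\oplus\Omega\pi V\to\Omega\pi Q\xrightarrow{\ \partial\ }\pi P\to\pi U\times\pi V.$$

The first map is the difference of the two induced maps. The image of the last consists of the pairs which become homotopic in $Q$. So we have a surjection with kernel $K$.

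The split fibration $P\times_QQ^{S^1}\to P$ has fiber $\Omega Q$, whence $\pi(P\times_QQ^{S^1})=\Omega\pi Q\rtimes\pi P$. Regarding a loop as a path gives a map $P\times_QQ^{S^1}\to P'$, and so a map of algebras $\Omega\pi Q\rtimes\pi P\to\pi P$. This map is $\partial$ on the first factor and the identity on the second. It is therefore $(w,e)\mapsto\partial(w)e$, and it descends to $K\rtimes\pi P$. ∎

For the rest of this section, $Y$ is a Reedy fibrant $n$-truncated object, $H=\pi Y$, and

$$\rho\colon\pi M_{n+1}Y\to M_{n+1}H$$

is the comparison map.

**3.2 Lemma.** *The comparison map $\pi M'_{n+1}Y\to M'_{n+1}H$ is an isomorphism.*

*Proof.* The horn is built from the vertex $0$ by attaching the other proper faces of $\Delta[n+1]$ containing $0$, in order of dimension, each along its own $0$th horn. Hence $M'_{n+1}Y$ is built from $Y_0$ by successive pullbacks of the fibrations $Y_k\to M'_kY$, for $1\le k\le n$. By induction on $n$, these induce the maps $H_k\to M'_kH$, which are onto by (M1). So $\pi$ preserves each pullback, by Lemma 3.1. ∎

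**3.3 Corollary.** *Let $n\geq1$.*

(a) *The image of $\rho$ is $M'_{n+1}H\times_{\pi M_nY}H_n$, and $\pi M_{n+1}Y$ is an extension of it by the cokernel of $\Omega M'_{n+1}H\oplus\Omega H_n\to\Omega\pi M_nY$.*

(b) *The map $\rho$ is onto if and only if $m_\#\colon H_n\to\pi M_nY$ kills $Z_nH$.*

*Proof.* For (a), apply the two lemmas to (1). For (b), apply (M1) to $\operatorname{cosk}_nH$. It shows that $M_{n+1}H$ is generated by degenerate elements and the pairs $(1,z)$ with $z\in Z_nH$. The former lie in the image of $\rho$, since they come from the degeneracies $Y_n\to M_{n+1}Y$. By (a), the pair $(1,z)$ lies in the image exactly when $m_\#z=1$. ∎

**3.4 Definition.** For $n\ge1$, we call $Y$ an *$n$-stage* for $\Lambda$ if

- it is equipped with an isomorphism $\pi_0H\cong\Lambda$;
- $\pi_kH=0$ for $0<k<n$;
- the equivalent conditions of 3.3(b) hold.

Maps of stages are required to induce the identity of $\Lambda$.

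The $n$-truncation of an $(n+1)$-stage, or of a Reedy fibrant simplicial realization, is an $n$-stage. Indeed, $H_{n+1}\to M_{n+1}H$ is then onto by (M2), and it factors through $\rho$.

**3.5 Proposition.** *For an $n$-stage $Y$, there is a natural isomorphism of $H_n$-modules*

$$K_n:=\operatorname{coker}(\Omega H_n\to\Omega\pi M_nY)\cong\Omega^n\Lambda,$$

*and $\rho$ is an extension of $M_{n+1}H$ by this module.*

*Proof.* Both $\rho$ and $M_{n+1}H\to M'_{n+1}H$ are onto, the latter by (M1) for $\operatorname{cosk}_nH$. So the image of $M'_{n+1}H$ in $\pi M_nY$ is contained in that of $H_n$, and the cokernel in 3.3(a) is $K_n$.

If $n=1$, then $\pi M_1Y=H_0\times H_0$, and the image of $H_1$ is $H_0\times_\Lambda H_0$. The difference of the two augmentations identifies $K_1$ with $\Omega\Lambda$.

If $n>1$, then by induction $\pi M_nY$ is an extension of $M_nH$ by $\Omega^{n-1}\Lambda$. Since $m_\#$ kills $Z_nH$, it factors through $H_n/Z_nH=M_nH$, giving a section of that extension. Thus

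$$\pi M_nY\cong\Omega^{n-1}\Lambda\rtimes M_nH,$$

with the image of $H_n$ as zero section. Hence $K_n\cong\Omega(\Omega^{n-1}\Lambda)$ by 2.5. No choices were made, so the isomorphism is natural. ∎

## 4 Realizations of a $\Pi_{\mathcal A}$-algebra

To state the results we single out the stages modeled on $G$.

**4.1 Definition.** A Reedy fibrant $n$-truncated object $X$ is *cellular* if it comes with acyclic cofibrations $L_kX\amalg W_k\to X_k$ extending the latching maps, for $k\le n$, and with an identification $\pi X=\operatorname{tr}_nG$ compatible with the maps from each $\pi W_k$.

A *successor* of a cellular $n$-stage $X$ is a cellular $(n+1)$-stage with truncation $X$. Two successors are *equivalent* if there is a map between them which is the identity in dimensions below $n$ and induces the identity of $\operatorname{tr}_{n+1}G$. We shall see in 4.9 that this is an equivalence relation.

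The following two theorems are proved in 4.8 and 4.9.

**4.2 Theorem.** *A cellular $1$-stage exists. For any such stage $X^1$, the following are equivalent:*

1. *$\Lambda$ is realizable.*
2. *$\Lambda$ has a simplicial realization.*
3. *There is an infinite sequence $X^1,X^2,\dots$ in which each term is a successor of the one before.*

**4.3 Theorem.**

(a) *Each cellular $n$-stage $X$ determines a class $\chi_n(X)\in H^{n+2}(\Lambda;\Omega^n\Lambda)$, which vanishes if and only if $X$ has a successor.*

(b) *In that case $H^{n+1}(\Lambda;\Omega^n\Lambda)$ acts freely and transitively on the equivalence classes of successors of $X$.*

(c) *Starting from $X^1$, choose recursively one representative of each class of successors. Every Reedy fibrant simplicial realization of $\Lambda$ receives a weak equivalence from the union of an infinite sequence of these representatives.*

### 4.4 Adding one dimension

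Let $X$ be cellular and $n$-truncated, and retain only its degeneracy operators. The $W_k$ generate a free diagram $[j]\mapsto\coprod_{[j]\twoheadrightarrow[k]}W_k$, which maps to $X$. The relative latching maps are the acyclic cofibrations of 4.1. So the induced map of latching objects

$$\coprod_{[n+1]\twoheadrightarrow[k],\ k\le n}W_k\longrightarrow L_{n+1}X$$

is an acyclic cofibration [12, Section 15.3]. By (F), it follows that

$$\pi L_{n+1}X=L_{n+1}G\qquad\text{and}\qquad\pi(L_{n+1}X\amalg W_{n+1})=G_{n+1}.$$

A *lift* for $X$ is a map of algebras

$$f\colon G_{n+1}\to\pi M_{n+1}X$$

which satisfies $\rho f=m$ and is induced on $L_{n+1}G$ by the canonical map $L_{n+1}X\to M_{n+1}X$. Every cellular $(n+1)$-truncated object extending $X$ determines the lift $m_\#$.

Conversely, given a lift $f$, represent it on generators by a map $W_{n+1}\to M_{n+1}X$. Then choose a factorization

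$$L_{n+1}X\amalg W_{n+1}\to X_{n+1}\to M_{n+1}X$$

as an acyclic cofibration followed by a fibration. This gives a cellular object $X^f$ with lift $f$. By 3.3(b), it is an $(n+1)$-stage exactly when $f$ kills $Z_{n+1}G$. We then call $f$ *flat*.

If $X$ is an $n$-stage, lifts exist because $\rho$ is onto and $\pi W_{n+1}$ is free. By Proposition 3.5 and 2.4, they form a torsor under $C^{n+1}(\Omega^n\Lambda)$. The flat lifts are those which factor through a section of $\rho$.

**4.5 Lemma.** *Let $X$ be cellular, and let $p$ be a fibration of fibrant objects in a commutative square*

$$\begin{array}{ccc}L_kX&\longrightarrow&V\\ \downarrow&&\ \ \downarrow p\\ X_k&\longrightarrow&Q.\end{array}$$

*Every diagonal $G_k\to\pi V$ of the induced square of algebras comes from a diagonal $X_k\to V$.*

*Proof.* Represent the algebraic diagonal on generators by a map $W_k\to V$. This lies over $Q$ up to homotopy, so by homotopy lifting we may assume it does so strictly. Now extend, over $Q$, along the acyclic cofibration $L_kX\amalg W_k\to X_k$. ∎

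**4.6 Lemma.** *Every cellular $1$-stage maps to every $1$-stage. If $X$ is a cellular $n$-stage and $Y$ is any $(n+1)$-stage, every map of stages $g\colon X\to\operatorname{tr}_nY$ extends to a map from some successor of $X$ to $Y$.*

*Proof.* Write $H=\pi Y$, where $Y$ is the target stage. For the first claim, freeness and (M2) give a map $\operatorname{tr}_1G\to H$ over $\Lambda$. Realize it by applying Lemma 4.5 to $Y_0\to *$ and then to $Y_1\to Y_0\times Y_0$.

For the second, $H_{n+1}\to M_{n+1}H$ is onto, so $g_\#$ extends to a map $\sigma\colon\operatorname{tr}_{n+1}G\to H$. By Proposition 3.5, $g$ induces a map of extensions which is the identity on kernels. Therefore

$$\pi M_{n+1}X=M_{n+1}G\times_{M_{n+1}H}\pi M_{n+1}Y.$$

So $f=(m,m_\#\sigma)$ is a lift for $X$. It is flat because $m_\#$ kills $Z_{n+1}H$. Lemma 4.5, applied to $Y_{n+1}\to M_{n+1}Y$ and the diagonal $\sigma$, extends $g$ to $X^f$. ∎

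**4.7 Lemma.** *Let $f$ be a lift for a cellular $n$-stage $X$. Let $\varphi$ range over the self-maps of $X$ which are the identity below dimension $n$ and have $\varphi_\#=\mathrm{id}$. Then the lifts $(M_{n+1}\varphi)_\#f$ are precisely the lifts $\delta a\cdot f$ with $a\in C^n(\Omega^n\Lambda)$.*

*Proof.* Put $P=X_n\times_{M_nX}X_n$. By 3.1 and 3.5, $\pi P$ is an extension of $G_n\times_{\pi M_nX}G_n$ by $K_n=\Omega^n\Lambda$. The map $(\mathrm{id},\varphi_n)\colon X_n\to P$ and the diagonal $\Delta$ agree on $L_nX$, and both induce lifts of the diagonal of $G_n$. Hence

$$(\mathrm{id},\varphi_n)_\#=a\cdot\Delta_\# \tag{3}$$

for a unique $a\in C^n(\Omega^n\Lambda)$. Every $a$ occurs, since Lemma 4.5 realizes $a\cdot\Delta_\#$ by a section of the first projection $P\to X_n$ which agrees with $\Delta$ on $L_nX$.

It remains to show that $(M_{n+1}\varphi)_\#f=\delta a\cdot f$. Both sides are lifts, so by (2) we need only compare them on an element $x\in N_{n+1}G$.

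Let $F$ be the fiber of $X_n\to M_nX$. It is also the fiber of $M_{n+1}X\to M'_{n+1}X$ and of the first projection $P\to X_n$. Call the resulting inclusions $i$ and $j$. By naturality in Lemma 3.1, taking $U=*$, the algebra $\pi F$ contains $K_n$, and both $i_\#$ and $j_\#$ are the identity on $K_n$. Moreover $j_\#$ is injective, because $P\to X_n$ has a section.

By Lemma 3.2, $f(x)$ dies in $\pi M'_{n+1}X$. So $f(x)=i_\#z$ for some $z\in\pi F$, whose image in $G_n$ is $d_0x$. Write $\varphi z$ for the image of $z$ under the restriction of $\varphi_n$ to $F$. Using the map $F\times F\to P$ and (3), we compute in $\pi P$:

$$j_\#(\varphi z\cdot z^{-1})=(z,\varphi z)(z,z)^{-1}=a(d_0x).$$

Hence $\varphi z=a(d_0x)z$ in $\pi F$. Applying $i_\#$ gives $(M_{n+1}\varphi)_\#f(x)=a(d_0x)f(x)$, which is $(\delta a\cdot f)(x)$ by (2). ∎

### 4.8 Proof of Theorem 4.2

Choose an acyclic cofibration $W_0\to X_0$ with $X_0$ fibrant. Since $\pi M_1X=M_1G$, the only lift is $m$ itself, and it is flat. This gives a cellular $1$-stage.

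The first condition implies the second, using a constant simplicial object. The converse is (R). The third implies the second, since the union $X$ of the sequence has $\pi X=G$. Finally, a simplicial realization $Y$ may be assumed Reedy fibrant. Lemma 4.6 then constructs successive stages $X^n$, together with maps $X^n\to\operatorname{tr}_nY$. ∎

### 4.9 Proof of Theorem 4.3

(a) Choose a lift $f$ and form $X^f$. Lemma 3.2 gives a map of algebras

$$u\colon G_{n+2}\to M'_{n+2}G=\pi M'_{n+2}X^f\to\pi M_{n+1}X.$$

Both $u$ and $fd_0$ lie over $md_0$. So $fd_0=c_f\cdot u$ for a unique derivation $c_f\colon G_{n+2}\to\Omega^n\Lambda$.

By 3.3(a), we have $c_f(x)=0$ exactly when $m(x)$ comes from $\pi M_{n+2}X^f$. This holds for degenerate $x$, so $c_f\in C^{n+2}(\Omega^n\Lambda)$. Since $u$ kills $N_{n+2}G$,

$$c_f=fd_0\quad\text{on }N_{n+2}G. \tag{4}$$

From (2) and (4) we read off three facts:

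- $\delta c_f=0$, because $d_0d_0$ kills $N_{n+3}G$;
- $c_{D\cdot f}=c_f+\delta D$ for all $D\in C^{n+1}(\Omega^n\Lambda)$;
- $c_f=0$ if and only if $f$ is flat, because $d_0N_{n+2}G=Z_{n+1}G$.

Thus $\chi_n(X):=[c_f]$ is independent of $f$. It vanishes exactly when a flat lift exists, that is, when $X$ has a successor.

(b) By the same facts, the flat lifts form a torsor under the cocycles in $C^{n+1}(\Omega^n\Lambda)$. Let $X'$ and $X''$ be successors, with lifts $f'$ and $f''$.

An equivalence $X'\to X''$ restricts to a self-map $\varphi$ as in Lemma 4.7, with $(M_{n+1}\varphi)_\#f'=f''$. Conversely, any such $\varphi$ extends to an equivalence: apply Lemma 4.5 to $X''_{n+1}\to M_{n+1}X$, with the identity of $G_{n+1}$ as algebraic diagonal.

So by Lemma 4.7, the successors are equivalent exactly when $f'$ and $f''$ differ by a coboundary.

(c) Let $Y$ be the given realization, and choose $g^1\colon X^1\to\operatorname{tr}_1Y$ by Lemma 4.6. Given $g^n\colon X^n\to\operatorname{tr}_nY$, that lemma extends it to some successor $X'$. Let $X^{n+1}$ be the representative of the class of $X'$, and let $g^{n+1}$ be the composite

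$$X^{n+1}\to X'\to\operatorname{tr}_{n+1}Y.$$

It agrees with $g^n$ below dimension $n$. The maps therefore stabilize to a map $\bigcup_nX^n\to Y$. This induces a map of resolutions of $\Lambda$, so it is a weak equivalence. ∎

**4.10 Remark.** A fibrant realization $R\in\mathcal C$ enters 4.3(c) as the Reedy fibrant replacement $R^{\Delta[\bullet]}$ of the constant simplicial object. As in [7], the classification thus takes place in $s\mathcal C$.

The resulting map $X\to R^{\Delta[\bullet]}$ is adjoint to a map $|X|\to R$. This is an isomorphism on $\pi$ whenever $X_0\to|X|$ induces $\Lambda\cong\pi|X|$. In particular, for diagrams of connected spaces we recover the weak homotopy type of $R$.

Also as in [7], each choice is classified relative to the preceding stage. Different infinite sequences of choices may give equivalent realizations.

## 5 $E^2$-model categories

We now compare our hypotheses and constructions with those of [7]. Among the axioms for an $E^2$-model category [7, Definition 4.8] are the following.

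- There are Postnikov sections in $s\mathcal C$.
- Each algebra $\Gamma$ has a classifying object $B\Gamma\simeq P_0B\Gamma$ with $\pi_0\pi B\Gamma\cong\Gamma$, functorial in $\Gamma$ and unique up to homotopy.
- There is a functor $J\colon s\mathcal C\to\mathcal C$ taking simplicial realizations to realizations.

**5.1 Proposition.** *Every $E^2$-model category satisfies (F) and (R).*

*Proof.* The functor $J$ gives (R). For (F), let $W=\coprod A_i$, with inclusions $\iota_i$, and choose elements $\gamma_i\in\Gamma(A_i)$. Representing them by a map $W\to(B\Gamma)_0$ gives a map $h\colon\pi W\to\Gamma$ with $h(\iota_i)=\gamma_i$.

For uniqueness, let $cW$ be the constant simplicial object. Since $P_0cW\simeq B\pi W$, functoriality of $B$ shows that any such $h$ is induced by a morphism $cW\to B\Gamma$ in $\operatorname{ho}s\mathcal C$. The functor $\pi_0[W,-]=\prod_i\pi_0[A_i,-]$ is defined on this homotopy category. Each $w\in[A,W]$ gives a natural transformation $w^*$ from it to $\pi_0[A,-]$. Hence $h(w)=w^*((\gamma_i)_i)$, which depends only on the $\gamma_i$. ∎

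This completes the proof of Theorem 1.4.

### 5.2 Quasi-Postnikov sections

Take all simplicial objects to be Reedy fibrant. Let $C_kY$ and $Z_kY$ be the fibers of $Y_k\to M'_kY$ and $Y_k\to M_kY$. By Lemma 3.2 and (M1), $\pi C_kY=N_k\pi Y$. The *natural homotopy groups* are

$$\pi_k^\natural Y=\operatorname{coker}(N_{k+1}\pi Y\to\pi Z_kY).$$

In an $n$-coskeleton, $C_{k+1}=Z_k$ for $k\ge n$. So $\operatorname{cosk}_n$ preserves $\pi^\natural_k$ for $k<n$ and kills the rest, and it serves as the Postnikov section $P_{n-1}$.

Put $K=\Omega^n\Lambda$. Say that $Y$ has *type $n$* if

- $\pi_k\pi Y$ is $\Lambda$ for $k=0$, is $K$ for $k=n+1$, and vanishes otherwise;
- $\pi_k^\natural Y$ is $\Omega^k\Lambda$ for $k<n$, and vanishes otherwise.

These are the conditions imposed on $X\langle n-1\rangle$ in [7, Remark 6.2]. Let $E(K,r)$ be the simplicial algebra over $\Lambda$ representing normalized $r$-cocycles. An object of type $n$ is a *quasi-Postnikov section* if $\pi Y\simeq E(K,n+1)$.

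A map $Y'\to Y$ over $\Lambda$ from type $n+1$ to type $n$ *induces* a homotopy section of $\pi Y\to\Lambda$, namely

$$\Lambda\simeq\operatorname{cosk}_{n+2}\pi Y'\to\operatorname{cosk}_{n+2}\pi Y\simeq\pi Y.$$

**5.3 Proposition.**

(a) *The coskeleton of an $n$-stage has type $n$, and maps of $n$-stages induce weak equivalences of coskeleta. If $Y$ has type $n$, then $\operatorname{tr}_nY$ is an $n$-stage and $Y\to\operatorname{cosk}_nY$ is a weak equivalence.*

(b) *If $X$ is a cellular $n$-stage and $Q=\operatorname{cosk}_nX$, then $\chi_n(X)$ is the $k$-invariant of $\pi Q$.*

(c) *Sending a successor $X'$ to the section induced by $\operatorname{cosk}_{n+1}X'\to Q$ gives a bijection from equivalence classes of successors to homotopy classes of sections of $\pi Q\to\Lambda$.*

*Proof.* (a) Let $Q$ be the coskeleton of an $n$-stage. For $k\ge n+2$ we have $Q_k=M'_kQ$, so $N_k\pi Q=1$. By (M2), the only homotopy groups of $\pi Q$ are therefore $\Lambda$ and $\pi_{n+1}\pi Q=\ker\rho$. The latter is naturally $K$, by Proposition 3.5.

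For $0<k<n$, the algebra $\pi Z_kQ$ is an extension of $Z_k\pi Q$ by $\Omega^k\Lambda$, by 3.1 and 3.5. It embeds in $\pi M_{k+1}Q$, since $\pi M_{k+1}Q\to\pi M'_{k+1}Q$ is onto. As $m_\#$ kills $Z_{k+1}\pi Q$, the image of $N_{k+1}\pi Q$ in $\pi Z_kQ$ maps isomorphically to $Z_k\pi Q$. Hence $\pi^\natural_kQ\cong\Omega^k\Lambda$.

If $Y$ has type $n$, its truncation is an $n$-stage by (M2). Consider the fiber sequence $Z_{n+1}Y\to C_{n+1}Y\to Z_nY$. Since $\pi^\natural_nY$ and $\pi^\natural_{n+1}Y$ vanish, it gives

$$N_{n+1}\pi Y/d_0N_{n+2}\pi Y\cong\pi Z_nY=N_{n+1}\pi\operatorname{cosk}_nY.$$

So $Y\to\operatorname{cosk}_nY$ is an isomorphism on $\pi_k\pi$ for $k\le n+1$. Above that degree both sides vanish.

(b) The map $G\to\operatorname{cosk}_nG$ is a surjective weak equivalence. We may therefore replace $\pi Q$ by

$$T=G\times_{\operatorname{cosk}_nG}\pi Q.$$

Given a lift $f$, define a normalized cochain $t\colon T_{n+1}\to K$ by $f(x)=t(x,e)\,e$. Since $N_{n+2}T=N_{n+2}G\times1$, formula (4) and (M1) show that $\delta t$ is the pullback of $c_f$.

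Thus $t$ defines a map over $G$ from $T$ to the principal $E(K,n+1)$-fibration classified by $c_f$. Both surject onto $G$, with kernels whose Moore complex is $K$ concentrated in degree $n+1$. There the map is $-\mathrm{id}$, so it is an isomorphism.

(c) Both sets are empty unless $\chi_n(X)=0$, so we may take $f$ flat. Then $T\cong G\times_\Lambda E(K,n+1)$, and pulling back $t$ identifies the homotopy classes of sections with $H^{n+1}(\Lambda;K)$.

The section induced by a successor with lift $D\cdot f$ is represented by a map $G\to\pi Q$ which is the identity through dimension $n$ and is $D\cdot f$ in dimension $n+1$. It pulls $t$ back to $-D$. The claim now follows from 4.9(b). ∎

### 5.4 The statements in terms of towers

Let $Y$ have type $n$. By 5.3(a) we may assume it is $n$-coskeletal, and Lemma 4.6 gives a weak equivalence $\operatorname{cosk}_nX\to Y$ with $X$ a cellular $n$-stage. Suppose $Y'$ has type $n+1$ and Postnikov section $Y$. The same results identify $Y'\to Y$, up to weak equivalence, with $\operatorname{cosk}_{n+1}X'\to\operatorname{cosk}_nX$ for some successor $X'$.

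By 5.3(b) and 5.3(c), such a $Y'$ exists, up to homotopy, exactly when the $k$-invariant of $\pi Y$ vanishes. It is determined up to homotopy by the section it induces. Every section occurs, and their homotopy classes form a torsor under $H^{n+1}(\Lambda;\Omega^n\Lambda)$. This recovers [7, Theorem 6.4].

Finally, the coskeleta of a sequence as in Theorem 4.2 form a quasi-Postnikov tower, once the maps are replaced by fibrations in the resolution model structure. Conversely, such a tower is a tower of fibrations in each dimension. Applying $\pi$ gives fibrations of simplicial groups which are bijective on $\pi_0$, hence surjective. By the Milnor sequence, $\pi$ commutes with the limit of the tower. For each $k>0$ the groups $\pi_k\pi$ are eventually zero along the tower, so a second Milnor sequence shows that the limit is a simplicial realization. Together with Theorem 4.2, this recovers [7, Theorem 6.3].
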